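\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Faces and edges of the polytope of all matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polytope of all matroids is the convex hull of the $\G$-invariants of the rank-$r$ matroids on $n$ elements. L.~Ferroni and A.~Fink asked when two of its vertices are adjacent, and it has since been asked whether this can be decided in polynomial time when the rank is fixed. We prove that the problem is coNP-complete for every fixed $r \geq 3$. So are the problems of recognizing a vertex and of deciding whether a valuative invariant is non-negative. The proofs rest on a universality theorem: the integer hull of any system of linear equations with non-negative integer coefficients occurs as a face, with $n$ polynomial in the unary size of the system. All these results also hold for the convex hull of the Tutte polynomials.
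\end{abstract}

\maketitle

\section{Two polytopes of matroids}

By an {\em $(n,r)$-matroid} we mean a matroid of rank $r$ with ground set $E=\{1,2,\ldots,n\}$. List the elements of such a matroid $M$ in some order $\pi$. Write $1$ for each element that raises the rank of the elements listed so far, and $0$ for each element that does not. The result is the {\em rank sequence} $\underline{s}(\pi)$. Derksen's {\em $\G$-invariant} \cite{Derksen} is the formal sum
\[
\G(M)=\sum_{\pi}\,[\underline{s}(\pi)]
\]
over the $n!$ orders. It lies in the real vector space of dimension $\binom nr$ with one basis vector $[\underline{s}]$ for each sequence of $r$ ones and $n-r$ zeros. The {\em Tutte polynomial} of $M$ is
\[
T(M;x,y)=\sum_{X\subseteq E}(x-1)^{r-\rk(X)}(y-1)^{|X|-\rk(X)}=\sum_{i,j}t_{ij}\,x^iy^j .
\]
Its coefficients are non-negative integers, and their sum is the number of bases. Our two polytopes are
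\[
\Omega_{r,n}=\conv\{\G(M)\} \qquad\text{and}\qquad \Theta_{r,n}=\conv\{T(M)\},
\]
where $M$ ranges over all $(n,r)$-matroids. The second is a projection of the first, by the following result of Derksen \cite{Derksen}; the explicit formula can be found in \cite[Lemma 1.1]{Kung}.

\begin{lemma}\label{sp}
Let $\sigma_m=s_1+s_2+\cdots+s_m$. The linear map defined by
\[
[s_1s_2\ldots s_n]\mapsto\sum_{m=0}^n\frac{(x-1)^{r-\sigma_m}(y-1)^{m-\sigma_m}}{m!\,(n-m)!}
\]
takes $\G(M)$ to $T(M)$ for every $(n,r)$-matroid $M$.
\end{lemma}

The polytope $\Omega_{r,n}$ is the {\em polytope of all matroids up to isomorphism} of Ferroni and Fink \cite{FF}. They define it in other coordinates, by expanding each matroid in terms of Schubert (or freedom) matroids. The $\G$-invariant is valuative \cite{Derksen}, and the $\G$-invariants of the Schubert matroids form a basis of our vector space (\cite{DF}; see also \cite[Theorem 4.4]{Kung}). Hence the two descriptions differ by a linear isomorphism. Linear forms on $\Omega_{r,n}$ are the same as real valuative invariants \cite{DF}, so a valuative invariant is non-negative on all $(n,r)$-matroids as soon as it is non-negative at the vertices. A matroid is {\em extremal} if it gives a vertex of $\Omega_{r,n}$, and {\em Tutte extremal} if it gives a vertex of $\Theta_{r,n}$.

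Ferroni and Fink showed that several familiar classes of matroids form faces of $\Omega_{r,n}$. Sparse paving matroids, for instance, form an edge. They posed the problem of identifying classes of extremal matroids \cite[Problem 7.1]{FF}, proposed the study of Tutte extremal matroids, and asked when two extremal matroids give adjacent vertices \cite[Question 7.4]{FF}. The closest work on the last question is \cite{MV}. That paper settles rank two and gives polynomial-size certificates of non-adjacency. It leaves open whether there is a polynomial-time algorithm for adjacency when the rank is fixed and $n$ is given in unary \cite[Section 15]{MV}.

We show that adjacency is coNP-complete in every fixed rank $r\geq3$. Thus there is no such algorithm unless $\mathrm{P}=\mathrm{NP}$. Section \ref{counting} explains how the two invariants count points and lines. In Section \ref{colored}, we use the sizes of parallel classes as colors and show that linear spaces with prescribed colors form a face. In Section \ref{faces}, we choose the colors so that this face is the integer hull of a given system of equations (Theorem \ref{universal}). The hardness results for vertices and edges follow in Section \ref{edges}, and those for inequalities in Section \ref{ineq}. We close with remarks on rank two and on simple matroids, and with a small example.

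\section{Counting points and lines}\label{counting}

A {\em flag} of an $(n,r)$-matroid is a chain of flats $X_0\subset X_1\subset\cdots\subset X_r$ with $\rk(X_k)=k$. The first assertion of the next lemma is due to Bonin and Kung \cite{BK}. We repeat the argument because it also gives the second.

\begin{lemma}\label{flags}
There are vectors $\gamma(a_0,a_1,\ldots,a_r)$, not depending on $M$, such that
\[
\G(M)=\sum_{X_0\subset\cdots\subset X_r}\gamma(|X_0|,|X_1|,\ldots,|X_r|),
\]
the sum being over the flags of $M$. For fixed $r$, both $\G(M)$ and $T(M)$ can be computed from the list of bases of $M$ in time polynomial in $n$.
\end{lemma}

\begin{proof}
The closures of the initial segments of an order form a flag. We count the orders with a given flag and a given rank sequence $\underline{s}$, choosing one element at a time. Suppose that the first $i-1$ elements have been chosen and have rank $k$. There are $|X_k|-(i-1)$ choices for the next element if $s_i=0$, and $|X_{k+1}|-|X_k|$ choices if $s_i=1$. The count is therefore a product depending only on $\underline{s}$ and the sizes of the flats. There are at most $n^r$ flags, since each is generated by an ordered basis, and there are $\binom nr$ sequences. Hence $\G(M)$ can be computed in polynomial time, and Lemma \ref{sp} then gives $T(M)$.
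\end{proof}

From now on, $r\geq 3$ is fixed unless we say otherwise. Call an $(n,r)$-matroid {\em thin} if it is the direct sum of $r-3$ isthmuses and a loopless rank-$3$ matroid $M'$. We call $M'$ its {\em core}. The {\em points} and {\em lines} of the core are its flats of rank $1$ and $2$.

The coefficient of $x^r$ in $T(M)$ is $y^a$, where $a$ is the number of loops. Dually, the coefficient of $y^{n-r}$ is $x^d$, where $d$ is the number of isthmuses. In particular $\sum_jt_{rj}=1$, so constants may be treated as linear forms in the coefficients $t_{ij}$. We also obtain the following lemma.

\begin{lemma}\label{thin}
The linear form
\[
f_1=\sum_{i<r-3}t_{i,n-r}+\sum_{j>0}t_{rj}
\]
takes only the values $0$, $1$ and $2$ on $(n,r)$-matroids, and it vanishes exactly on the thin ones.
\end{lemma}

Define integer linear forms $c_k(s)$ in the coefficients $t_{ij}$ by
\begin{equation}\label{cob}
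\sum_{k,s}c_k(s)\,\lambda^{3-k}\theta^s=\sum_{i=0}^{3}\sum_j t_{r-3+i,\,j}\,(\theta-1)^{3-i}(\theta-1+\lambda)^i\,\theta^j .
\end{equation}
For a thin matroid, this is Crapo's coboundary polynomial \cite{Crapo} of the core.

\begin{lemma}\label{sizes}
Let $M$ be an $(n,r)$-matroid.

\noindent
(a) $\sum_{k,s}|c_k(s)|\leq 27\cdot2^n$.

\noindent
(b) If $M$ is thin and $s\geq1$, then $c_1(s)$ is the number of points of size $s$ in the core.

\noindent
(c) If $M$ is thin and $s$ exceeds the size of every point of the core, then $c_2(s)$ is the number of lines of size $s$ in the core.
\end{lemma}

\begin{proof}
The absolute values of the coefficients of $(\theta-1)^{3-i}(\theta-1+\lambda)^i$ have sum at most $27$, and $M$ has at most $2^n$ bases. This proves (a).

If $M$ is thin with core $M'$, then $T(M)=x^{r-3}T(M')$. The right-hand side of (\ref{cob}) is then
\[
(\theta-1)^3\,T\Big(M';\,1+\frac{\lambda}{\theta-1},\,\theta\Big)=\sum_X\lambda^{3-\rk(X)}(\theta-1)^{|X|},
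\]
where $X$ ranges over the subsets of the core. Grouping the sets of rank $1$ and $2$ by their closures, we get
\begin{eqnarray*}
\sum_sc_1(s)\theta^s&=&\sum_P\,(\theta^{|P|}-1),\\
\sum_sc_2(s)\theta^s&=&\sum_L\Big(\theta^{|L|}-1-\sum_{P\subset L}(\theta^{|P|}-1)\Big),
\end{eqnarray*}
where $P$ ranges over points and $L$ over lines. Parts (b) and (c) follow.
\end{proof}

\section{Colored linear spaces}\label{colored}

Let the integers $1,2,\ldots,q$ be {\em colors}. We need weights for the colors such that a small multiset can be recovered from its total weight. The standard construction by power sums will do. Put
\[
Q=6q^6+1,\qquad W=Q^6,\qquad w(a)=W+\sum_{i=1}^6a^iQ^{i-1}.
\]
For a multiset $\tau$ of colors, let $w(\tau)=\sum_{a\in\tau}w(a)$.

\begin{lemma}\label{weights}
For every color $a$, we have $W\leq w(a)<2W$. If $\tau$ and $\tau'$ are multisets of colors, $|\tau|\leq6$, and $w(\tau)=w(\tau')$, then $\tau=\tau'$.
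\end{lemma}

\begin{proof}
If $|\tau|\leq6$, then the power sums $p_i=\sum_{a\in\tau}a^i$, $1\leq i\leq 6$, are less than $Q$. Thus $p_1,\ldots,p_6,|\tau|$ are the digits of $w(\tau)$ in base $Q$, and $|\tau|W\leq w(\tau)<(|\tau|+1)W$. This gives the first assertion. A multiset with seven or more elements has weight at least $7W$, so $|\tau'|\leq6$. Hence $\tau$ and $\tau'$ have the same size and the same first six power sums. They are equal by Newton's identities.
\end{proof}

A {\em linear space} is a simple matroid of rank $3$. When its points are colored, the {\em type} of a line is the multiset of the colors of its points. A {\em pattern} consists of
\begin{enumerate}
\item integers $m_1,m_2,\ldots,m_q\geq0$, not all zero, and
\item a set of {\em admissible} multisets of colors, each of size between $2$ and $6$, such that the admissible multisets with a repeated color are exactly the $q$ pairs $\{a,a\}$.
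\end{enumerate}
A {\em realization} of the pattern is a colored linear space with $m_a$ points of color $a$, for each $a$, in which every line has admissible type. To {\em inflate} a realization, replace each point of color $a$ by $w(a)$ parallel elements and then add $r-3$ isthmuses. The result is a thin $(n,r)$-matroid, where
\begin{equation}\label{n}
n=r-3+\sum_am_aw(a).
\end{equation}

\begin{prop}\label{expose}
Given a pattern, let $n$ be as in (\ref{n}). One can compute, in time polynomial in $n$, an integer linear form $f$ in the coefficients $t_{ij}$ such that $f(M)\geq0$ for every $(n,r)$-matroid $M$, with equality if and only if $M$ is isomorphic to the inflation of a realization.
\end{prop}

\begin{proof}
We use the form $f_1$ of Lemma \ref{thin} and three more. Let $f_2$ be the sum of $c_1(s)$ over all $s\geq1$ that are not the weight of a color. Let $f_3$ be the sum of $c_2(s)$ over all $s\geq2W$ that are not the weight of an admissible multiset. Let
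\[
f_4=\sum_a\Big(2c_2\big(2w(a)\big)+(1-2m_a)\,c_1\big(w(a)\big)+m_a^2\Big).
\]
We examine these forms in turn.

Suppose that $f_1(M)=0$, so that $M$ is thin. By Lemma \ref{sizes}(b), $f_2(M)\geq0$, with equality exactly when the size of each point of the core is the weight of a color.

Suppose that $f_2(M)=0$ as well, and color each point according to its size. Points have size less than $2W$, while a line of type $\tau$ has size $w(\tau)\geq2W$. By Lemmas \ref{sizes}(c) and \ref{weights}, $f_3(M)$ is the number of lines whose type is not admissible.

Suppose that $f_3(M)=0$ as well, and let $\mu_a$ be the number of points of color $a$. Any two of these points span a line of type $\{a,a\}$. Hence $c_1(w(a))=\mu_a$ and $c_2(2w(a))=\binom{\mu_a}2$, and
\[
f_4(M)=\sum_a(\mu_a-m_a)^2 .
\]

We have shown that the first non-zero number among $f_1(M),\ldots,f_4(M)$, if there is one, is a positive integer. All four vanish exactly when $M$ is isomorphic to the inflation of a realization. Since $\sum_am_a\leq n$, Lemma \ref{sizes}(a) gives
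\[
|f_i(M)|\leq 54n2^n+n^2<K,\qquad\text{where } K=56n2^n,
\]
for every $i$ and every $(n,r)$-matroid $M$. Therefore $f=K^3f_1+K^2f_2+Kf_3+f_4$ has the required property. Its coefficients have $O(n)$ digits and can be computed from (\ref{cob}) in polynomial time.
\end{proof}

By Lemma \ref{sp}, $f$ is also a linear form in $\G(M)$. Thus the equation $f=0$ defines a face, possibly empty, of each of the two polytopes.

\section{Building faces from equations}\label{faces}

A {\em system} is a set of equations $A\xi=b$, where $A$ is a matrix of non-negative integers with no zero column and $b$ is a vector of positive integers. Its {\em size} is the sum of all the entries of $A$ and $b$. A {\em solution} will always mean a solution in non-negative integers. There are finitely many solutions, and their convex hull is the {\em integer hull} $H(A,b)$.

\begin{thm}\label{universal}
Fix $r\geq3$. Given a system $A\xi=b$ of size $N$, one can compute, in time polynomial in $N$, an integer $n=O(N^{38})$ and an integer linear form $f$ in the coefficients $t_{ij}$ with the following properties.

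\noindent
(a) $f(M)\geq0$ for every $(n,r)$-matroid $M$.

\noindent
(b) The faces of $\Omega_{r,n}$ and $\Theta_{r,n}$ defined by $f=0$ are both affinely isomorphic to $H(A,b)$. In particular, they are empty exactly when there is no solution.

\noindent
(c) From a solution $\xi$, one can construct in polynomial time an $(n,r)$-matroid $M(\xi)$ whose $\G$-invariant and Tutte polynomial correspond to $\xi$ under these isomorphisms.
\end{thm}

We have made no attempt to lower the exponent $38$. Theorems of this kind were proved by Billera and Sarangarajan \cite{BS} for traveling salesman polytopes and by De Loera and Onn \cite{DO} for three-way transportation polytopes.

The proof starts with a routine reduction. Call a system {\em sparse} if $A$ is a zero-one matrix, its columns are distinct, and each column has at most three ones.

\begin{lemma}\label{sparse}
A system of size $N$ can be converted in polynomial time into a sparse system with at most $2N$ equations and with right-hand sides at most $N$. There is an explicit injective affine map carrying the solutions of the first system onto those of the second.
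\end{lemma}

\begin{proof}
Let $B$ be the largest entry of $b$. Every solution has $\xi_j\leq B$ for all $j$. Let $d_j$ be the sum of the $j$th column of $A$. Replace $\xi_j$ by variables $\xi_{j,h}$ and $\eta_{j,h}$, $1\leq h\leq d_j$, subject to
\[
\xi_{j,h}+\eta_{j,h}=B\quad(1\leq h\leq d_j),\qquad \eta_{j,h}+\xi_{j,h+1}=B\quad(1\leq h<d_j).
\]
These equations say that the variables $\xi_{j,h}$ have a common value and that each $\eta_{j,h}$ is $B$ minus that value. In the original equations, replace the term $A_{ij}\xi_j$ by a sum of $A_{ij}$ of the copies $\xi_{j,h}$, using each copy exactly once in all.

Every variable now occurs in at most three equations, always with coefficient $1$. The equation $\xi_{j,h}+\eta_{j,h}=B$ separates the columns of its two variables from all other columns. These two columns differ from each other because only $\xi_{j,h}$ occurs in an original equation. The remaining assertions are clear.
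\end{proof}

Let $A\xi=b$ be a sparse system. We associate a pattern with it. For each equation $i$ there are three colors $u_i$, $v_i$ and $z_i$, with
\[
m_{u_i}=m_{v_i}=b_i,\qquad m_{z_i}=b_i-1.
\]
There is one further color $o$, with $m_o=1$. The admissible multisets form three disjoint families:
\begin{enumerate}
\item the set $\varphi_i=\{u_i,v_i,z_i\}$, for each equation $i$;
\item the set $\tau_j=\bigcup_{i:\,A_{ij}=1}\{u_i,v_i\}$, for each variable $j$;
\item the {\em free pairs}, that is, all multisets of size $2$ other than the sets $\{u_i,v_i\}$ and $\{u_i,z_i\}$.
\end{enumerate}
Because the system is sparse, the sets $\tau_j$ are distinct and have size $2$, $4$ or $6$. For a realization $R$, let $\ell_\tau(R)$ be the number of lines of type $\tau$, and let $\xi(R)$ be the vector with entries $\ell_{\tau_j}(R)$.

\begin{lemma}\label{necessary}
For every realization $R$, the vector $\xi(R)$ is a solution. Moreover, each number $\ell_\tau(R)$ is a fixed affine function of $\xi(R)$.
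\end{lemma}

\begin{proof}
Two points lie on exactly one line. Hence $\ell_{\{a,a\}}=\binom{m_a}2$ and, for distinct colors $a$ and $a'$,
\begin{equation}\label{pairs}
\sum_{\tau\supseteq\{a,a'\}}\ell_\tau=m_am_{a'}.
\end{equation}
The only admissible type containing $u_i$ and $z_i$ is $\varphi_i$, so $\ell_{\varphi_i}=b_i(b_i-1)$. For the colors $u_i$ and $v_i$, equation (\ref{pairs}) now reads
\[
b_i(b_i-1)+\sum_jA_{ij}\ell_{\tau_j}=b_i^2 .
\]
This is the $i$th equation of the system. Finally, if $\{a,a'\}$ is a free pair of distinct colors, then (\ref{pairs}) expresses $\ell_{\{a,a'\}}$ in terms of the numbers $\ell_{\varphi_i}$ and $\ell_{\tau_j}$.
\end{proof}

\begin{lemma}\label{sufficient}
For every solution $\xi$, there is an explicit realization $R$ with $\xi(R)=\xi$.
\end{lemma}

\begin{proof}
Take a point $o$ and, for each equation $i$, points
\[
u_i(\alpha),\quad v_i(\alpha),\quad z_i(\delta),\qquad\text{where }\alpha,\delta\in\mathbb{Z}/b_i\mathbb{Z}\text{ and }\delta\neq0,
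\]
colored as their names indicate. The lines of type $\varphi_i$ are the triples
\[
\{u_i(\alpha),\,v_i(\alpha+\delta),\,z_i(\delta)\}.
\]
Any two points of a triple determine $i$, $\alpha$ and $\delta$, so two triples share at most one point. The triples cover every pair of points with colors $\{u_i,z_i\}$. They also cover every pair with colors $\{u_i,v_i\}$, except for the $b_i$ disjoint pairs $\{u_i(\alpha),v_i(\alpha)\}$. Call these the {\em spare pairs} of equation $i$.

For each $j$, form $\xi_j$ lines of type $\tau_j$. Each is the union of one spare pair from every equation $i$ with $A_{ij}=1$. Equation $i$ has to supply $\sum_jA_{ij}\xi_j=b_i$ spare pairs, so we can use every spare pair exactly once. The lines formed in this way are pairwise disjoint. Each meets a triple in at most one point, because its points from any one equation form at most one spare pair.

Make every pair of points not yet covered into a two-point line. The types of these lines are free pairs. Now any two points lie on exactly one line. There are at least three points, and $o$ lies only on two-point lines, so the points are not all collinear. Thus we have a realization, and it has $\xi_j$ lines of type $\tau_j$.
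\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
By Lemma \ref{sparse}, we may replace the system by a sparse one. Its pattern has $q\leq6N+1$ colors and $O(N^2)$ points, and the weights are $O(q^{36})$. Hence the number $n$ in (\ref{n}) is $O(N^{38})$. Let $f$ be the form given by Proposition \ref{expose}. Then (a) holds.

Let $M$ be the inflation of a realization $R$. Its core $M'$ has $n'=n-r+3$ elements. By Lemma \ref{flags},
\[
\G(M')=\sum_\tau\ell_\tau(R)\sum_{a\in\tau}\gamma\big(0,w(a),w(\tau),n'\big).
\]
Adding an isthmus changes the $\G$-invariant by a linear map, namely the one that inserts a $1$ in all possible positions. Together with Lemma \ref{necessary}, this shows that there is an affine map $\Phi$, not depending on $R$, such that
\[
\G(M)=\Phi(\xi(R)).
\]
By Lemmas \ref{necessary} and \ref{sufficient}, the vectors $\xi(R)$ are exactly the solutions. So the face $f=0$ of $\Omega_{r,n}$ is $\Phi(H(A,b))$, and the face $f=0$ of $\Theta_{r,n}$ is its image under the map of Lemma \ref{sp}.

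On the other hand, Lemmas \ref{sizes}(c) and \ref{weights} give $\xi_j(R)=c_2(w(\tau_j))$, which is a linear form in $T(M)$. Therefore the composite of the affine maps
\[
\xi(R)\;\mapsto\;\G(M)\;\mapsto\;T(M)\;\mapsto\;\xi(R)
\]
is the identity on the solutions, and hence on $H(A,b)$. This proves (b). For (c), inflate the realization of Lemma \ref{sufficient}. It has at most $n^r$ bases, and they can be listed in polynomial time.
\end{proof}

\begin{cor}\label{rational}
Let $r\geq3$. Every polytope with rational vertices is affinely isomorphic, for some $n$, to a face of $\Omega_{r,n}$ and to a face of $\Theta_{r,n}$.
\end{cor}

\begin{proof}
After scaling and translating, we may assume that the polytope is non-empty and has its vertices in $\{0,1,\ldots,B\}^d$, where $B,d\geq1$. Describe it by linear inequalities with integer coefficients. Introduce variables $\eta_j$ with $\xi_j+\eta_j=B$, and remove the negative coefficients by writing $\eta_j-B$ for $-\xi_j$. Add a slack variable to each inequality to make it an equation. The right-hand sides are non-negative, since a solution exists, and we make them positive by adding the equation $\xi_1+\eta_1=B$. The solutions of the resulting system correspond affinely to the lattice points of the polytope. Now apply Theorem \ref{universal}.
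\end{proof}

\section{Vertices and edges}\label{edges}

In the problems below, $r$ is fixed, $n$ is written in unary, and a matroid is given by its list of bases. By Lemma \ref{flags}, the hardness assertions remain true if the $\G$-invariants or Tutte polynomials are given instead.

\begin{thm}\label{adjacent}
For each fixed $r\geq3$, it is coNP-complete to decide whether two $(n,r)$-matroids give adjacent vertices of $\Omega_{r,n}$. The same holds for $\Theta_{r,n}$. Both problems remain coNP-hard when the two matroids are known to be extremal and Tutte extremal.
\end{thm}

\begin{thm}\label{extremal}
For each fixed $r\geq3$, it is coNP-complete to decide whether an $(n,r)$-matroid is extremal. The same holds for Tutte extremality.
\end{thm}

We first check membership in coNP. Certificates of non-adjacency in $\Omega_{r,n}$ were given in \cite[Theorem 11.5]{MV}. The following argument covers all four problems.

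\begin{lemma}\label{conp}
The problems in Theorems \ref{adjacent} and \ref{extremal} are in coNP.
\end{lemma}

\begin{proof}
Let $S$ be the finite set of points given by the $(n,r)$-matroids. A point $p\in S$ fails to be a vertex exactly when it lies in $\conv(S\setminus\{p\})$.

Let $p$ and $p'$ be distinct vertices, and let $S'$ be the set of points of $S$ off the line through them. We claim that the segment $[p,p']$ fails to be an edge exactly when it meets $\conv(S')$. If it is an edge, then a convex combination of points of $S$ lying on it uses only points on it. If it is not an edge, then the smallest face containing its midpoint has a vertex in $S'$. Write the midpoint as a convex combination, with positive coefficients, of all the vertices of that face. Dropping the terms in $p$ and $p'$ and rescaling, we obtain a point of $\conv(S')$ on the line. It lies on the segment because $p$ and $p'$ are vertices. This proves the claim.

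By Carath\'eodory's theorem, a negative answer to any of the problems is therefore certified by at most $\binom nr+1$ matroids. For fixed $r$, one can verify the basis exchange axiom and compute the invariants (Lemma \ref{flags}) in polynomial time. The convexity condition is then checked by linear programming.
\end{proof}

We reduce from {\em exact cover}, which is NP-complete \cite{Karp}. An instance is a zero-one matrix $C$, which we may assume has no zero row or column. The question is whether it has a {\em cover}, that is, a zero-one vector $\zeta$ with $C\zeta=\one$. Here $\one$ is an all-ones vector of the appropriate length. Let $\rho=C\one$ be the vector of row sums.

The first reduction uses the usual device for proving non-adjacency hard (see \cite{Pap,Matsui}): a witness produces a second pair of vertices with the same midpoint as the given pair.

\begin{proof}[Proof of Theorem \ref{adjacent}]
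Take a vector of variables $\zeta$ and two more variables $\alpha$ and $\beta$. Consider the system
\begin{eqnarray*}
&&C\zeta+\alpha(\rho-\one)+\beta\one=\rho,\\
&&\zeta+\zeta'=\one,\qquad\alpha+\alpha'=1,\qquad\beta+\beta'=1,
\end{eqnarray*}
where the primed variables are slack variables. Its size is polynomial in that of $C$. Every solution is a zero-one vector and is therefore a vertex of the integer hull. If $\xi$ is a solution, then so is $\one-\xi$.

When $\alpha=\beta=1$, the first equation forces $\zeta=0$. Call this solution $\xi^0$. When $\alpha=\beta=0$, it forces $\zeta=\one$, and the solution is $\xi^1=\one-\xi^0$. When $(\alpha,\beta)=(1,0)$, it says that $\zeta$ is a cover. When $(\alpha,\beta)=(0,1)$, it says that $\one-\zeta$ is a cover.

If $C$ has no cover, then the integer hull is the segment $[\xi^0,\xi^1]$. If $C$ has a cover, then there are two further vertices $\xi$ and $\one-\xi$ with the same midpoint as $\xi^0$ and $\xi^1$, and the segment is not an edge.

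Apply Theorem \ref{universal}. The vertices and edges of a face are just the vertices and edges of the whole polytope that lie in it. Hence $M(\xi^0)$ and $M(\xi^1)$ give vertices of both $\Omega_{r,n}$ and $\Theta_{r,n}$. In either polytope, these vertices are adjacent if and only if $C$ has no cover. Lemma \ref{conp} completes the proof.
\end{proof}

The second reduction asks for a non-zero solution of homogeneous equations with entries in $\{-1,0,1\}$, as in the weak partition problem of van Emde Boas \cite{vEB}.

\begin{proof}[Proof of Theorem \ref{extremal}]
Consider the system
\begin{eqnarray*}
&&C\zeta+\alpha\one=\rho+\one,\qquad\alpha+\alpha'=2,\\
&&2\zeta_j+\eta_j+\alpha=4,\qquad\eta_j+\eta_j'=2\qquad\text{for each column $j$ of $C$}.
\end{eqnarray*}
The vector $\one$ is a solution. In any solution, $\alpha$ and the $\eta_j$ lie in $\{0,1,2\}$, and there are three cases.
\begin{enumerate}
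\item If $\alpha=1$, then $\eta_j=3-2\zeta_j$ forces $\zeta_j=\eta_j=1$, and the solution is $\one$.
\item If $\alpha=0$, then each $\zeta_j$ is $1$ or $2$, and $\zeta-\one$ is a cover.
\item If $\alpha=2$, then each $\zeta_j$ is $0$ or $1$, and $\one-\zeta$ is a cover.
\end{enumerate}
So if $C$ has no cover, the integer hull is the single point $\one$. If $C$ has a cover $\zeta^*$, then $\alpha=0$, $\zeta=\one+\zeta^*$ and $\eta=2(\one-\zeta^*)$ determine a solution $\xi\neq\one$ with entries in $\{0,1,2\}$. The vector $2\cdot\one-\xi$ is another solution, and $\one$ is the midpoint of the two.

By Theorem \ref{universal}, the matroid $M(\one)$ gives a vertex of either polytope if and only if $C$ has no cover. Lemma \ref{conp} completes the proof.
\end{proof}

\begin{cor}
Let $r\geq3$. Adjacency in $\Omega_{r,n}$ can be decided in polynomial time if and only if $\mathrm{P}=\mathrm{NP}$. It has certificates that can be checked in polynomial time if and only if $\mathrm{NP}=\mathrm{coNP}$.
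\end{cor}

\section{Linear inequalities on valuative invariants}\label{ineq}

One purpose of $\Omega_{r,n}$ is to test whether a valuative invariant is non-negative. This test is hard too, even for invariants derived from the Tutte polynomial.

\begin{thm}\label{positive}
For each fixed $r\geq3$, it is coNP-complete to decide whether a given rational linear form in the coefficients of $\G(M)$ is non-negative on all $(n,r)$-matroids. The same holds for linear forms in the coefficients of $T(M)$.
\end{thm}

\begin{proof}
By Lemma \ref{flags}, a matroid on which the form is negative is a certificate that can be checked in polynomial time. For hardness, apply Theorem \ref{universal} to the system $C\zeta=\one$, whose solutions are the covers of $C$. The form $f$ takes non-negative integer values, and it takes the value $0$ exactly when $C$ has a cover. Since $\sum_jt_{rj}=1$, the form $f-\sum_jt_{rj}$ is non-negative on all $(n,r)$-matroids if and only if $C$ has no cover. Lemma \ref{sp} converts it in polynomial time into a form in the coefficients of $\G(M)$.
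\end{proof}

There is also an unconditional lower bound. The {\em extension complexity} of a polytope is the least number of facets of a polytope that maps onto it under an affine map. It does not increase on passing to a face or an affine image. Fiorini, Massar, Pokutta, Tiwary and de Wolf \cite{FMPTW} proved an exponential lower bound for the {\em correlation polytope} $\conv\{\zeta\zeta^{\mathsf T}:\zeta\in\{0,1\}^k\}$. Kaibel and Weltge \cite{KW} showed that its extension complexity is at least $(3/2)^k$.

\begin{cor}
For each $r\geq3$ there is a constant $\varepsilon>0$ such that, for all large $n$, both $\Omega_{r,n}$ and $\Theta_{r,n}$ have extension complexity at least $2^{\varepsilon n^{1/76}}$.
\end{cor}

\begin{proof}
Take the equations $\zeta_i+\zeta_i'=1$ for $1\leq i\leq k$ and, for $i<j$, the equations
\[
\eta_{ij}^{11}+\eta_{ij}^{10}+\zeta_i'=1,\qquad
\eta_{ij}^{11}+\eta_{ij}^{01}+\zeta_j'=1,\qquad
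\eta_{ij}^{11}+\eta_{ij}^{10}+\eta_{ij}^{01}+\eta_{ij}^{00}=1.
\]
Each zero-one vector $\zeta$ extends to exactly one solution, and in it $\eta_{ij}^{11}=\zeta_i\zeta_j$. Thus the integer hull projects onto the correlation polytope. The system has size $O(k^2)$, so the hull is a face of $\Theta_{r,n}$ for some $n=O(k^{76})$. It is also a face for every larger $n$, because adding a loop identifies $\Theta_{r,n}$ with the face $t_{r0}=0$ of $\Theta_{r,n+1}$. Finally, $\Theta_{r,n}$ is a linear image of $\Omega_{r,n}$.
\end{proof}

\section{Rank two and simple matroids}

The condition $r\geq3$ is needed in Sections \ref{edges} and \ref{ineq}. Adjacency in rank two is treated in \cite[Section 11]{MV}, and the closely related polytope of integer partitions was studied by Onn and Shlyk \cite{OS}. We recall why this case is easy.

An $(n,2)$-matroid is determined, up to isomorphism, by its number $a$ of loops and a partition of $n-a$ into at least two parts. By Lemma \ref{flags}, its $\G$-invariant is the sum of $\gamma(a,a+s,n)$ over the parts $s$. For each $a\leq n-2$, form the directed graph on $\{0,1,\ldots,n-a\}$ with all arcs $i\to j$, $i<j$, except $0\to n-a$. The partitions, with their parts ordered, are the paths from $0$ to $n-a$. Join these graphs to a common source and sink. Then $\Omega_{2,n}$ and $\Theta_{2,n}$ are linear images of the polytope of unit flows, which has polynomial size. The questions considered above can therefore be answered by linear programming.

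Our construction depends on large parallel classes. The simple matroids form a face of $\Omega_{r,n}$ \cite{FF}, and we do not know the complexity of adjacency on that face. When $r=3$, it is the convex hull of the vectors recording how many lines of each size a linear space on $n$ points has.

\section{Appendix. An edge built on eleven points}

Consider the sparse system
\[
\xi_1+\xi_3=2,\qquad\xi_2+\xi_3=2.
\]
Its solutions are $(2-h,\,2-h,\,h)$ for $h=0,1,2$. The realization $R_h$ of Lemma \ref{sufficient} has eleven points: the point $o$ and, for $i=1,2$, the points
\[
u_i(0),\quad u_i(1),\quad v_i(0),\quad v_i(1),\quad z_i(1).
\]
It has four three-point lines,
\[
\{u_i(0),v_i(1),z_i(1)\}\quad\text{and}\quad\{u_i(1),v_i(0),z_i(1)\},\qquad i=1,2,
\]
and $h$ four-point lines,
\[
\{u_1(\alpha),v_1(\alpha),u_2(\alpha),v_2(\alpha)\},\qquad0\leq\alpha<h.
\]
The remaining $43-6h$ pairs of points are two-point lines. Let $M_h$ be the inflation of $R_h$. Then
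\[
\G(M_0)-2\,\G(M_1)+\G(M_2)=0.
\]
The matroids $M_0$ and $M_2$ give the two ends of an edge of $\Omega_{r,n}$, and of an edge of $\Theta_{r,n}$. The matroid $M_1$ gives the midpoint of each edge, so it is neither extremal nor Tutte extremal.

\end{document}
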